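# The probability that a large random matrix is stable: exact solution of the half-plane problem for Ginibre ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong, Serfaty and Zeitouni studied the spectrum of a Ginibre matrix conditioned to have a given proportion of its eigenvalues in a given region. For a half-plane, the limiting measure was known explicitly only when the constraint is inactive or all eigenvalues collapse onto the boundary. We determine it for every half-plane and every proportion, for the real and complex elliptic Ginibre ensembles. This gives a closed formula for the lower-tail rate function of the rightmost eigenvalue, which has two phase transitions of order $7/2$. The main tool is an exact reduction of planar equilibrium problems with field $V(x)+cy^2$ to the real line.

## 1. Introduction

### The problem

Fix $0\le\tau<1$. Let $A$ be an $N\times N$ matrix with independent centred Gaussian entries of variance $1/N$, real ($\beta=1$) or complex ($\beta=2$). Let $z_1,\dots,z_N$ be the eigenvalues of the elliptic Ginibre matrix
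$$\tfrac12\sqrt{1+\tau}\,(A+A^*)+\tfrac12\sqrt{1-\tau}\,(A-A^*).$$
Write $z=x+iy$. For a probability measure $\mu$ and a field $Q$, put
$$U^\mu(z)=-\int\log|z-w|\,d\mu(w),\qquad I_Q(\mu)=\int (U^\mu+Q)\,d\mu .$$
The field of the ensemble is
$$Q_\tau(z)=\frac{x^2}{1+\tau}+\frac{y^2}{1-\tau}.$$
The minimum of $I_{Q_\tau}$ is $3/4$. It is attained by the elliptic law, the uniform measure on the ellipse with semi-axes $1\pm\tau$.

For $a\in\mathbb R$ and $p\in[0,1]$, define
$$\Psi(a,p)=\min\{I_{Q_\tau}(\mu)-\tfrac34:\ \mu(x>a)\le p\le\mu(x\ge a)\},\tag{1}$$
and call the minimiser $\mu_{a,p}$. The problem is to find $\Psi$ and $\mu_{a,p}$.

Let $p_0$ be the mass that the elliptic law gives to $\{x\ge a\}$. Since $\Psi(a,p)=\Psi(-a,1-p)$, it suffices to treat $p\ge p_0$. After reflection, the case $p=1$ describes the event $\max_j\operatorname{Re}z_j\le -a$, which is May's stability criterion [May].

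### Previous results

For Hermitian matrices the problem was solved by Dean and Majumdar [DM] for $p=1$, and by Majumdar, Nadal, Scardicchio and Vivo [MNSV] for general $p$. In the plane the following was known.

- The large deviation principles of [PH, BZ] lead to (1) for $\tau=0$, but do not evaluate it.
- For $\tau=0$, Armstrong, Serfaty and Zeitouni [ASZ] showed that the minimiser is a uniform droplet plus a measure on the boundary. They note that, unlike [MNSV], their analysis typically gives no explicit formulas. They also proved that $\mu_{a,1}$ is a semicircle law on the wall $\{x=a\}$ exactly when $a\ge\sqrt2$.
- This collapse threshold was found in all dimensions in [BFMS, FIT], and for Riesz gases by Byun, Lee and Yoo [BLY]. For the coexistence phase $-1<a<\sqrt2$, Frank, Ivanisvili and Torres-Latorre [FIT] give qualitative results and numerics.
- The upper tail of the rightmost eigenvalue, which has speed $N$, was computed in [XZ, BLO]. Radially symmetric constraints were solved in [ATW, CFLV].

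To my knowledge, neither $\mu_{a,p}$ nor $\Psi(a,p)$ was known at any point of the coexistence phase, or for any $p_0<p<1$.

### New results

**Theorem 1 (reduction to the line).** Let $c>0$. Let $V:\mathbb R\to(-\infty,\infty]$ be lower semicontinuous and not identically $\infty$, with $V(x)\ge\varepsilon x^2-C$ for some $\varepsilon,C>0$. Put
$$Q(z)=V(x)+cy^2,\qquad W(\xi)=\min_x\,[V(x)+c(\xi-x)^2].\tag{2}$$
Let $\nu$ minimise $I_W$ among probability measures on $\mathbb R$. Then $\nu$ has a bounded density $\rho$, and for $\nu$-a.e. $\xi$ the minimum in (2) is attained at a unique point $X(\xi)$. The unique minimiser of $I_Q$ on $\mathbb C$ is
$$\mu=\text{the image of }\ \frac{c}{2\pi}\mathbf 1_{\{|y|<\pi\rho(\xi)/c\}}\,d\xi\,dy\ \text{ under }(\xi,y)\mapsto X(\xi)+iy.\tag{3}$$
Moreover, $I_Q(\mu)=I_W(\nu)$.

For the half-plane we use the notation
$$\kappa=\frac{1+\tau}{1-\tau},\qquad k=\frac\kappa\pi,\qquad s=\frac{2a}{1+\tau},\qquad a_c=(1+\tau)\sqrt{\frac2{1-\tau}} .$$
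For $\theta\in[0,\pi]$, put
$$P=1+k\theta,\qquad D=P-k\sin\theta\cos\theta,\qquad \sigma(\theta)=\frac{k\sin\theta-P\cos\theta}{\sqrt D}.$$
Differentiation gives
$$\sigma'(\theta)=D^{-3/2}(P^2-k^2\sin^2\theta)\sin\theta .\tag{4}$$
So $\sigma$ increases strictly from $-1$ to $\sqrt{1+\kappa}=a_c/(1+\tau)$.

**Theorem 2 (all eigenvalues in a half-plane).**

(i) If $a\le-(1+\tau)$, then $\mu_{a,1}$ is the elliptic law. If $a\ge a_c$, it is the semicircle law of radius $\sqrt{2(1-\tau)}$ on the wall, and $\Psi(a,1)$ equals
$$\Psi_{\rm flat}(a):=\frac{a^2}{1+\tau}+\frac12\log\frac2{1-\tau}.$$

(ii) If $-(1+\tau)<a<a_c$, define $\theta$ by $\sigma(\theta)=a/(1+\tau)$, and put
$$h(\varphi)=\frac{1-\tau}{\sqrt D}\left[P\sin\varphi+k(\cos\varphi-\cos\theta)\log\left|\frac{\sin\frac{\varphi+\theta}2}{\sin\frac{\varphi-\theta}2}\right|\right].$$
Then $\mu_{a,1}$ is the sum of two parts. The first has density $1/(\pi(1-\tau^2))$ on the droplet
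$$\Big\{a+\tfrac{1+\tau}{\sqrt D}(\cos\theta-\cos\varphi)+iy:\ \theta<\varphi<\pi,\ |y|<h(\varphi)\Big\}.$$
The second lies on the wall, with linear density
$$\frac1{\pi(1-\tau)\sqrt D}\int_0^\theta\mathbf 1_{\{h(\varphi)>|y|\}}\sin\varphi\,d\varphi .$$
The rate is
$$\Psi(a,1)=\frac12\log D+\frac{k\,\sigma(\theta)}{\sqrt D}\left[2(\sin\theta-\theta\cos\theta)-\frac{\sin^3\theta}{3D}\right].\tag{5}$$

(iii) As $a\downarrow-(1+\tau)$ and as $a\uparrow a_c$, respectively,
$$\Psi(a,1)\sim\frac{64\sqrt2\,\kappa}{105\pi}\Big(1+\frac a{1+\tau}\Big)^{7/2},\qquad \Psi_{\rm flat}(a)-\Psi(a,1)\sim\frac{32\sqrt2\,(1+\tau)}{105\pi}\Big(1-\frac a{a_c}\Big)^{7/2}.$$

The exponent $7/2$ contrasts with the third-order transition for radial walls [CFLV].

For the next theorem, given $e_1<e_2<e_3<e_4$, put $R(t)=\prod_i(t-e_i)$ and $S_j=\sum_ie_i^j$. Define
$$q(t)=\frac{k(s-t)_+}{\sqrt{|R(t)|}}\mathbf 1_{(e_3,e_4)}(t),\qquad \Gamma(\zeta)=\int\frac{q(t)\,dt}{\zeta-t},$$
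with the principal value on $(e_3,e_4)$.

**Theorem 3 (any proportion).** Let $p_0<p<1$. Exactly one quadruple $e_1<e_2<e_3<e_4$ satisfies
$$\int q=1,\quad \int tq=\frac{S_1}2,\quad \int t^2q=\frac{S_1^2}8+\frac{S_2}4-2,\quad \int_{e_1}^{e_2}\frac{\sqrt{|R|}\,|\Gamma|}{2\pi}=1-p.\tag{6}$$
The measure $\mu_{a,p}$ is given by (3) with $c=1/(1-\tau)$ and
$$\rho=\frac{\sqrt{|R|}\,|\Gamma|}{2\pi}\mathbf 1_{(e_1,e_2)\cup(e_3,e_4)},\qquad X(\xi)=\frac{1+\tau}2\begin{cases}\xi,&\xi\in(e_1,e_2),\\ \max(\xi,s),&\xi\in(e_3,e_4).\end{cases}$$
It is also the minimiser under the constraint $\mu(x\ge a)\ge p$ used in [ASZ]. Finally,
$$\Psi(a,p)=\int_{p_0}^p\lambda(p')\,dp',\qquad \lambda(p)=\frac\kappa2(s-e_3)^2+\int_{e_2}^{e_3}\sqrt{|R|}\,|\Gamma| .\tag{7}$$

**Theorem 4 (probabilities).** Let $\mathcal N_a=\#\{j:\operatorname{Re}z_j\ge a\}$. Let $n_N\in\{0,\dots,N\}$ satisfy $n_N/N\to p$. For $\beta=1,2$,
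$$\lim_{N\to\infty} N^{-2}\log\mathbb P(\mathcal N_a=n_N)=-\tfrac\beta2\Psi(a,p).$$
Conditionally on this event, the empirical spectral measure converges weakly in probability to $\mu_{a,p}$.

**Corollary.** Let $T>0$ solve $T-\arctan T=\pi\frac{1-\tau}{1+\tau}$. Then
$$\mathbb P(\operatorname{Re}z_j<0\text{ for all }j)=\left(\frac{T^3}{(1+T^2)(T-\arctan T)}\right)^{-\beta N^2/4+o(N^2)}.$$

Indeed, $\sigma(\theta)=0$ means $\tan\theta-\theta=1/k$. Then $D=k\sin^3\theta/\cos\theta$, and (5) reduces to $\frac12\log D$. Take $T=\tan\theta$.

For $\tau=0$, the number $T=4.4934\ldots$ is the first positive root of $\tan T=T$, and $\Psi(0,1)=0.15477\ldots$. As $\tau\to1$ the base tends to $3$, which recovers the Dean–Majumdar exponent $\frac\beta4\log3$.

### Method

We build a candidate from an equilibrium problem in one dimension less. As in [BLY], we then use monotonicity to reduce the Euler–Lagrange inequality to the symmetry axis. A related monotonicity appears in [FIT].

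In those papers the candidate lies in the wall, so only the collapsed phase is reached. Here the one-dimensional measure is lifted to the plane by (3), and the inequality on the axis follows from the Euler–Lagrange inequality for $W$.

The form of the lift was suggested by the conformal maps of Biane [Bi] and the Brown measures of Hall and Ho [HH]. The second-difference argument in Section 2 is a classical device for obstacle problems.

### Standard facts

We use two facts from [ST, Chapter I], for fields that grow at least quadratically.

**(F1)** If $W$ is continuous on $\mathbb R$, then $I_W$ has a unique minimiser $\nu$. It has compact support, and $U^\nu$ is continuous on $\mathbb C$. For some $\ell$, we have $2U^\nu+W\ge\ell$ on $\mathbb R$, with equality on $\operatorname{supp}\nu$.

**(F2)** Let $Q$ be lower semicontinuous on $\mathbb R$ or $\mathbb C$. Suppose a compactly supported probability measure $\mu$ of finite energy satisfies $2U^\mu+Q\ge\ell$ everywhere, with equality $\mu$-a.e. Then $\mu$ is the unique minimiser of $I_Q$, and $I_Q(\mu)=\frac12(\ell+\int Q\,d\mu)$.

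We also use that $I_Q$ is convex and has weakly compact sublevel sets.

## 2. Proof of Theorem 1

For a probability measure $\nu$ on $[-L,L]$, let $G(\zeta)=\int(\zeta-t)^{-1}d\nu(t)$, where $\zeta=\xi+i\eta$. Off the real axis, $\operatorname{Re}G=-\partial_\xi U^\nu$.

**Lemma 5.** If $\partial_\xi^2U^\nu\ge-c$ in the upper half-plane, then $|G|\le M$ there, where $M$ depends only on $c$ and $L$.

*Proof.* We have $\partial_\xi\operatorname{Re}G=\partial_\eta\operatorname{Im}G\le c$. Also $|G|\le1$ at distance at least $1$ from $[-L,L]$. Hence
$$0\ge\operatorname{Im}G(\zeta)\ge\operatorname{Im}G(\zeta+i)-c\ge-1-c.$$
For $|\xi|\le L+1$, comparison with the points $\pm(L+1)+i\eta$ gives $|\operatorname{Re}G(\zeta)|\le1+2c(L+1)$. ∎

**Lemma 6 (reduction to the axis).** Let $\nu$ have a density $\rho\in C_c^\infty(\mathbb R)$. Suppose that $\partial_\xi^2U^\nu\ge-c'$ in the upper half-plane, where $c'<c$. Put
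$$X(\xi)=\xi+(U^\nu)'(\xi)/c,\qquad h=\pi\rho/c,$$
and define $\mu$ by (3). Then $X$ is an increasing bijection of $\mathbb R$, and for all real $\xi,y$,
$$2U^\mu(X(\xi)+iy)+cy^2\ \ge\ 2U^\nu(\xi)+c(\xi-X(\xi))^2,\tag{8}$$
with equality if $|y|\le h(\xi)$. Moreover $|\nabla U^\mu|\le\sup|G|$, and
$$\int y^2\,d\mu=\int(\xi-X(\xi))^2\,d\nu .\tag{9}$$

*Proof.* The map $\Phi(\zeta)=\zeta-G(\zeta)/c$ is smooth on the closed upper half-plane. On $\mathbb R$ it equals $X+ih$. Since $\operatorname{Re}\Phi'\ge\delta:=1-c'/c>0$, integration along segments gives
$$|\Phi(\zeta_1)-\Phi(\zeta_2)|\ge\delta|\zeta_1-\zeta_2|,\qquad X'\ge\delta .$$
Thus $\Phi$ is injective and maps $\mathbb R$ onto the graph of $H=h\circ X^{-1}$. Since $\Phi(\zeta)=\zeta+o(1)$ at infinity, it maps the closed upper half-plane onto $\{y\ge H(x)\}$.

Define
$$Z(z)=\begin{cases}\Phi^{-1}(z),&y\ge H(x),\\ X^{-1}(x),&|y|\le H(x),\\ \overline{\Phi^{-1}(\bar z)},&y\le-H(x).\end{cases}$$
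The definitions agree on overlaps, so $Z$ is Lipschitz on $\mathbb C$. Set
$$u(z)=U^\nu(Z(z))+\tfrac c2\operatorname{Re}\big[(Z(z)-z)^2\big].$$

When we differentiate $u$, the terms containing $dZ$ cancel. In the outer regions this is because $G(Z)=c(Z-z)$. In the middle region it is because $Z$ is real and $(U^\nu)'(Z)=c(x-Z)$. Hence
$$u_x=c(x-\operatorname{Re}Z),\qquad u_y=c(\operatorname{Im}Z-y).\tag{10}$$
In particular $u\in C^{1,1}$, and $|\nabla u|=c|Z-z|\le\sup|G|$.

By (10), $\Delta u=0$ in the outer regions and $\Delta u=-c/X'(Z)$ in the middle region. So $-\Delta u=2\pi\mu$. Also $u(z)+\log|z|\to0$ at infinity. Liouville's theorem gives $u=U^\mu$.

Now (10) yields
$$\partial_y(2U^\mu+cy^2)=2c\operatorname{Im}Z .$$
This vanishes for $|y|\le H(x)$ and has the sign of $y$ elsewhere. So it suffices to check equality in (8) on the axis $y=0$, where it is the definition of $u$.

Finally, $G(\xi+i0)=c(\xi-X-ih)$, and $\int_{\mathbb R}G(\xi+i0)^3d\xi=0$ by Cauchy's theorem. Taking imaginary parts gives
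$$\int(\xi-X)^2d\nu=\tfrac13\int h^2d\nu=\int y^2d\mu.\qquad∎$$

**Proof of Theorem 1.** The function $W(\xi)-c\xi^2$ is finite and is an infimum of affine functions, so it is concave. Also $W$ grows at least quadratically. Thus (F1) applies. Write $U=U^\nu$.

*Step 1: semiconvexity.* For real $t$, let
$$v(\zeta)=U(\zeta+t)+U(\zeta-t)-2U(\zeta).$$
This function is continuous, is superharmonic off $\operatorname{supp}\nu$, and vanishes at infinity. On $\operatorname{supp}\nu$, (F1) gives
$$2v(\xi)\ge2W(\xi)-W(\xi+t)-W(\xi-t)\ge-2ct^2 .$$
By the minimum principle, $v\ge-ct^2$ on $\mathbb C$.

Hence $\partial_\xi^2U\ge-c$ off the real axis, and $2U+c\xi^2$ is convex on $\mathbb R$. By Lemma 5, $G$ is bounded. So $\nu$ has a bounded density $\rho$, and $G(\xi+i0)=-U'(\xi)-i\pi\rho(\xi)$ a.e.

*Step 2: the map $X$.* Define $X=\xi+U'/c$ almost everywhere. At $\nu$-a.e. $\xi$, both $U$ and $W$ are differentiable and $2U+W$ is minimal. At such a point,
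$$W'(\xi)=-2U'(\xi)=2c(\xi-X(\xi)).$$
If $x_*$ attains the minimum in (2), then the parabola $V(x_*)+c(\cdot-x_*)^2$ touches $W$ from above at $\xi$. So $W'(\xi)=2c(\xi-x_*)$, and $x_*=X(\xi)$. Therefore
$$W(\xi)=V(X(\xi))+c(\xi-X(\xi))^2\qquad\nu\text{-a.e.}\tag{11}$$

*Step 3: approximation.* Convolve $\nu$ with a smooth probability density supported in $[-1/n,1/n]$, and dilate the result by the factor $1+1/n$. The resulting measures $\nu_n$ satisfy the hypothesis of Lemma 6 with $c'=c(1+1/n)^{-2}$. Let $\rho_n,X_n,\mu_n$ be the associated objects.

We have $U^{\nu_n}\to U$ locally uniformly. Also $\rho_n\to\rho$ in $L^1$, and a.e. along a subsequence. When convex functions converge, their derivatives converge wherever the limit is differentiable. Hence $X_n\to X$ a.e.

By Lemmas 5 and 6, the functions $\rho_n$, $X_n-\xi$ and $\nabla U^{\mu_n}$ are uniformly bounded. Hence $\mu_n\to\mu$ weakly, with uniformly bounded supports. It follows that $U^{\mu_n}\to U^\mu$ in $L^1_{\rm loc}$.

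By the gradient bound, $U^{\mu_n}$ converges locally uniformly. Its limit equals $U^\mu$ everywhere, because a superharmonic function is the limit of its averages over small discs. So (9) holds for $\mu$. Equality in (8) also holds for $\mu$, for a.e. $\xi$ and all $|y|<\pi\rho(\xi)/c$.

*Step 4: the Euler–Lagrange conditions.* By Step 3, (11) and (F1), we have $2U^\mu+Q=\ell$ $\mu$-a.e.

Given any $z=x+iy$, let $\xi$ be a limit point of the bounded sequence $X_n^{-1}(x)$. Passing to the limit in (8) and adding $V(x)$ gives
$$2U^\mu(z)+Q(z)\ge2U(\xi)+c(\xi-x)^2+V(x)\ge2U(\xi)+W(\xi)\ge\ell .$$
By (F2), $\mu$ is the unique minimiser. By (9) and (11), $\int Q\,d\mu=\int W\,d\nu$. The constant $\ell$ is the same in both problems, so $I_Q(\mu)=I_W(\nu)$. ∎

We record two facts for later use.

**(A)** $G$ is bounded, and $2\operatorname{Re}G(\xi\pm i0)=W'(\xi)$ a.e. on $\operatorname{supp}\nu$.

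**(B)** If $W$ is convex on a closed interval $J$, then $J\cap\operatorname{supp}\nu$ is connected. Otherwise there would be a gap on which $2U+W$ is strictly convex and equal to $\ell$ at both ends, contradicting (F1).

## 3. Proof of Theorem 2

From now on $c=1/(1-\tau)$. We use the identity
$$\frac{x^2}{1+\tau}+\frac{(\xi-x)^2}{1-\tau}=\frac{\xi^2}2+\frac\kappa2\Big(\frac{2x}{1+\tau}-\xi\Big)^2 .\tag{12}$$
Take $V(x)=x^2/(1+\tau)$ for $x\ge a$, and $V=\infty$ otherwise. Then (12) gives
$$W(\xi)=\frac{\xi^2}2+\frac\kappa2(s-\xi)_+^2,\qquad X(\xi)=\frac{1+\tau}2\max(\xi,s).\tag{13}$$

**The measure.** By (B), the support of $\nu$ is an interval $[m-r,m+r]$. Parametrise its complement by
$$\zeta=m-\tfrac r2(w+w^{-1}),\qquad |w|<1.$$
The point $w=e^{i\varphi}$, $0<\varphi<\pi$, corresponds to $\xi=m-r\cos\varphi$ on the upper side of the cut. With $m_1=\int\xi\,d\nu$, we have
$$G=-\frac{2w}r+\frac{4(m_1-m)}{r^2}w^2+O(w^3).\tag{14}$$
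By (A), $2G$ is the unique bounded analytic function of $w$ that is real at $0$ and has boundary real part $W'(m-r\cos\varphi)$. There are three cases.

*Case $s\le m-r$.* Here $2G=m-rw$. By (14), $m=0$ and $r=2$. So $\nu$ is the standard semicircle law, and $s\le-2$.

*Case $s\ge m+r$.* Here $2G=(1+\kappa)(m-rw)-\kappa s$. So $\nu$ is the semicircle law with $m=\kappa s/(1+\kappa)$ and $r=2/\sqrt{1+\kappa}$. The case condition becomes $s\ge2\sqrt{1+\kappa}$. Completing the square in $W$ gives
$$I_W(\nu)=\frac34+\frac12\log(1+\kappa)+\frac{\kappa s^2}{2(1+\kappa)}=\frac34+\Psi_{\rm flat}(a).$$

*Case $s=m-r\cos\theta$ with $0<\theta<\pi$.* Now
$$W'=m-r\cos\varphi-\kappa r(\cos\varphi-\cos\theta)_+ .$$
The function
$$\Lambda(w)=\frac\theta\pi+\frac2\pi\sum_{n\ge1}\frac{\sin n\theta}{n}w^n$$
has boundary values
$$\mathbf 1_{\{|\varphi|<\theta\}}+\frac i\pi\log\left|\frac{\sin\frac{\varphi+\theta}2}{\sin\frac{\varphi-\theta}2}\right|.$$
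Therefore
$$f(w)=\Big(\frac{w+w^{-1}}2-\cos\theta\Big)\Lambda(w)+\frac\theta{2\pi}(w-w^{-1})$$
is bounded and analytic in the disc, with boundary real part $(\cos\varphi-\cos\theta)_+$. Its expansion is
$$\pi f(w)=(\sin\theta-\theta\cos\theta)+(\theta-\sin\theta\cos\theta)\,w+\tfrac23\sin^3\theta\;w^2+\cdots .$$
Thus $2G=m-rw-\kappa rf(w)$. Comparison with (14) gives
$$r=\frac2{\sqrt D},\qquad m=kr(\sin\theta-\theta\cos\theta),\qquad m_1=kr\Big(\sin\theta-\theta\cos\theta-\frac{\sin^3\theta}{3D}\Big).\tag{15}$$
Hence $s=m-r\cos\theta=2\sigma(\theta)$, which lies in $(-2,2\sqrt{1+\kappa})$. Also
$$\pi\rho/c=-(1-\tau)\operatorname{Im}G=h(\varphi).$$

The three ranges of $s$ are disjoint, so $s$ determines which case occurs. Substituting into (3) gives the measures in (i) and (ii).

**The energy.** In the third case, let $\langle\cdot\rangle$ denote the average over $\varphi\in(0,\pi)$. This is integration against the arcsine law, whose potential on the support is $-\log(r/2)=\frac12\log D$. Averaging $2U+W=\ell$ gives
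$$\ell=\log D+\langle W\rangle.$$
By (13),
$$2W=\xi W'+s(\xi-W').$$
By (14), $\langle W'\rangle=0$ and $\langle\xi W'\rangle=2$. So $\langle W\rangle=1+sm/2$.

Stationarity of $I_W$ under translations and dilations of $\nu$ gives $\int W'd\nu=0$ and $\int\xi W'd\nu=1$. So $\int W\,d\nu=(1+sm_1)/2$. By (F2) and Theorem 1,
$$\Psi(a,1)=\tfrac12\log D+\tfrac s4(m+m_1).$$
Together with (15), this is (5).

**The transitions.** Freeze $\nu$ and vary $s$. The resulting function $I_W(\nu)$ touches the minimal energy from above, so
$$\frac{d\Psi}{ds}=\kappa\int(s-\xi)_+\,d\nu=\int(\xi-W')\,d\nu=m_1 .$$
We use the expansion
$$\sin t-t\cos t-\tfrac13\sin^3t=\tfrac2{15}t^5+O(t^7).$$

As $\theta\to0$, we have $D=1+O(\theta^3)$. So (4) and (15) give $s+2\sim\theta^2$ and $m_1\sim\frac{4k}{15}\theta^5$. Integration yields $\Psi\sim\frac{8k}{105}(s+2)^{7/2}$, which is the first claim in (iii).

Now let $\theta=\pi-t$ with $t\to0$. Then $D=1+\kappa+O(t^3)$. By (4), $2\sqrt{1+\kappa}-s\sim\sqrt{1+\kappa}\,t^2$, that is, $t^2\sim2(1-a/a_c)$. From (15),
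$$\frac{d(\Psi-\Psi_{\rm flat})}{ds}=m_1-\frac{\kappa s}{1+\kappa}=\frac{kr}{1+\kappa}\Big(\sin t-t\cos t-\frac{(1+\kappa)\sin^3t}{3D}\Big)\sim\frac{4k\,t^5}{15(1+\kappa)^{3/2}}.$$
At $\theta=\pi$, formula (5) equals $\frac12\log(1+\kappa)+2\kappa=\Psi_{\rm flat}(a_c)$. Integration therefore gives
$$\Psi_{\rm flat}-\Psi\sim\frac{8k}{105(1+\kappa)}t^7,$$
which is the second claim. ∎

## 4. Proof of Theorem 3

**Step 1: a Lagrange multiplier.** For $\lambda\ge0$, apply Theorem 1 to
$$V_\lambda(x)=\frac{x^2}{1+\tau}+\lambda\mathbf 1_{\{x<a\}},$$
and call the resulting measures $\nu_\lambda$ and $\mu_\lambda$. Put $b=s-\sqrt{2\lambda/\kappa}$. By (12),
$$W_\lambda(\xi)=\frac{\xi^2}2+\min\Big\{\lambda,\frac\kappa2(s-\xi)_+^2\Big\},\qquad X(\xi)=\frac{1+\tau}2\begin{cases}\xi,&\xi<b,\\ \max(\xi,s),&\xi>b.\end{cases}$$
Let $p_\lambda=\nu_\lambda((b,\infty))=\mu_\lambda(x\ge a)$. At $\lambda=0$ this agrees with the earlier $p_0$.

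Since $|W_\lambda-W_{\lambda'}|\le|\lambda-\lambda'|$, compactness and uniqueness show that $\nu_\lambda$ is weakly continuous in $\lambda$. These measures have no atoms, so $p_\lambda$ is continuous.

For every probability measure $\mu$,
$$I_{Q_\tau}(\mu)+\lambda\,\mu(x<a)\ge I_{Q_\tau}(\mu_\lambda)+\lambda(1-p_\lambda),\tag{16}$$
with equality only for $\mu=\mu_\lambda$. Taking $\mu=\mu_{a,1}$ gives $\lambda(1-p_\lambda)\le\Psi(a,1)$. So $p_\lambda\to1$ as $\lambda\to\infty$, and we can choose $\lambda>0$ with $p_\lambda=p$.

By (16), $\mu_\lambda$ is the unique minimiser under the constraint $\mu(x\ge a)\ge p$. In particular $\mu_\lambda=\mu_{a,p}$.

This choice of $\lambda$ is unique. Indeed, $\lambda$ is the difference between the $\mu_{a,p}$-a.e. constant values of $2U^{\mu_{a,p}}+Q_\tau$ on $\{x\ge a\}$ and on $\{x<a\}$.

Inequality (16) also shows that $\lambda$ is a subgradient of $\Psi(a,\cdot)$ at $p$. This function is finite, convex and lower semicontinuous on $[0,1]$, hence continuous. It vanishes at $p_0$, so it is the integral of the multiplier from $p_0$ to $p$. Step 3 identifies the multiplier with the expression in (7).

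**Step 2: existence of a solution of (6).** The field $W_\lambda$ is convex on each side of $b$, and both sides carry mass. By (B), the support of $\nu_\lambda$ meets $(-\infty,b]$ and $[b,\infty)$ in nondegenerate intervals $[e_1,e_2]$ and $[e_3,e_4]$.

Suppose that $e_2=e_3=b$. By (A), $\operatorname{Re}G(\xi+i0)$ is then Lipschitz on each side of $b$, with a nonzero jump at $b$. For a suitable real $\gamma\ne0$, the function $G+i\gamma\log(\zeta-b)$ has bounded real part, with Lipschitz boundary values near $b$. Such a function is bounded near $b$. This contradicts the boundedness of $G$. Hence $e_2<e_3$.

Take the branch $\sqrt{R(\zeta)}\sim\zeta^2$ at infinity. Its upper boundary values on $(e_1,e_2)$, $(e_2,e_3)$ and $(e_3,e_4)$ are $-i\sqrt{|R|}$, $-\sqrt{|R|}$ and $i\sqrt{|R|}$, respectively.

The function $(\zeta-2G)/\sqrt R$ vanishes at infinity and has at most inverse square-root singularities at the $e_i$. By (A), its jump across the support is
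$$\frac{2(\xi-W_\lambda'(\xi))}{\sqrt{R(\xi+i0)}}=-2\pi i\,q(\xi).$$
Cauchy's formula gives
$$2G(\zeta)=\zeta-\sqrt{R(\zeta)}\,\Gamma(\zeta).\tag{17}$$
Taking imaginary parts gives the stated density $\rho$. Next,
$$R^{-1/2}=\zeta^{-2}\Big(1+\frac{S_1}{2\zeta}+\frac{S_1^2/8+S_2/4}{\zeta^2}+\cdots\Big).$$
So the first three equations in (6) are equivalent to $G=\zeta^{-1}+O(\zeta^{-2})$. The fourth says that $p_\lambda=p$.

**Step 3: uniqueness.** Take any solution of (6), and define $G$ by (17). On $(e_3,e_4)$, write
$$q(t)=\frac{v(t)}{\sqrt{(t-e_3)(e_4-t)}},\qquad v(t)=\frac{k(s-t)_+}{\sqrt{(t-e_1)(t-e_2)}}.$$
The function $v$ is Lipschitz and nonincreasing. If $t_*$ is the point of $[e_3,e_4]$ nearest to $\zeta$, then
$$\Gamma(\zeta)=\frac{\pi v(t_*)}{\sqrt{(\zeta-e_3)(\zeta-e_4)}}+\int_{e_3}^{e_4}\frac{v(t)-v(t_*)}{\zeta-t}\frac{dt}{\sqrt{(t-e_3)(e_4-t)}}.\tag{18}$$
The integral is bounded, so $G$ is bounded.

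By (18) and the monotonicity of $v$, the principal value $\Gamma$ is nonnegative on $(e_3,e_4)$. Clearly $\Gamma<0$ to the left of $e_3$, and $\Gamma>0$ to the right of $e_4$. Hence $\operatorname{Im}G(\xi+i0)\le0$. So $G$ is the Cauchy transform of a probability measure $\nu$ with the stated density.

Put
$$E_1=2U^\nu+\tfrac12\xi^2,\qquad E_2=E_1+\tfrac\kappa2(s-\xi)_+^2 .$$
Then $E_1'=\operatorname{Re}(\sqrt R\,\Gamma)(\xi+i0)$. On the five intervals cut out by the $e_i$, from left to right, this derivative is negative, zero, positive, equal to $\kappa(s-\xi)_+$, and positive. So $E_1$ attains its global minimum on $[e_1,e_2]$.

The function $E_2$ is nonincreasing on $(-\infty,e_2]$ and constant on $[e_3,e_4]$. It is convex on $(e_2,e_3)$ and on $(e_4,\infty)$. By (18), its derivative tends to $0$ at $e_3$ and at $e_4$. So $E_2$ attains its global minimum on $[e_3,e_4]$.

Let $\lambda'=E_2(e_3)-E_1(e_2)$. Since $\int q=1$ forces $s>e_3$, this is the positive number displayed in (7). The function
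$$2U^\nu+W_{\lambda'}=\min(E_1+\lambda',E_2)$$
attains its global minimum on both intervals. By (F2), $\nu=\nu_{\lambda'}$.

Moreover, $E_1+\lambda'\le E_2$ on the first interval, and the reverse inequality holds on the second. So the two intervals lie on opposite sides of $s-\sqrt{2\lambda'/\kappa}$, and $p_{\lambda'}=p$. By Step 1, $\lambda'=\lambda$. Hence the $e_i$ are those of Step 2, and (7) holds. ∎

## 5. Proof of Theorem 4

This is the usual Laplace argument, as in [PH, BZ]. We give it because the constraint set in (1) has empty interior.

We use the joint eigenvalue densities; see [LS] and [BF, Sections 2.3 and 7.9]. Put
$$F=\prod_{i<j}|z_i-z_j|^\beta\prod_je^{-\beta NQ_\tau(z_j)/2}.$$
For $\beta=2$, the density is proportional to $F$.

For $\beta=1$, consider the sector with $L$ real eigenvalues and $M$ conjugate pairs. Up to a constant independent of the sector, the density on $\mathbb R^L\times\{y>0\}^M$ is
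$$\frac{2^M}{L!\,M!}\,F\prod_{j=1}^N\big(e^{t_j^2}\operatorname{erfc}t_j\big)^{1/2},\qquad t_j=\sqrt{\tfrac{2N}{1-\tau^2}}\;|\operatorname{Im}z_j| .$$
Here $\frac1{2(1+t)}\le e^{t^2}\operatorname{erfc}t\le1$ for $t\ge0$.

Let $\mathcal Z(\mathcal E)$ denote the unnormalised mass of an event $\mathcal E$. By reflection we may assume $p\ge p_0$. Put $E=I_{Q_\tau}(\mu_{a,p})$.

**Upper bound.** Let
$$K(z,w)=-\log|z-w|+\tfrac12Q_\tau(z)+\tfrac12Q_\tau(w).$$
Then $K\ge\frac14(Q_\tau(z)+Q_\tau(w))-C$, and
$$F=\exp\Big(-\frac\beta2\sum_{i\ne j}K(z_i,z_j)\Big)\prod_je^{-\beta Q_\tau(z_j)/2}.$$
Consider any sequence of configurations with $\mathcal N_a=n_N$ for which $N^{-2}\sum_{i\ne j}K(z_i,z_j)$ is bounded. Their empirical measures are tight, and every limit point satisfies the constraint in (1).

Truncating $K$ from above, and then removing the truncation, gives
$$\liminf N^{-2}\sum_{i\ne j}K(z_i,z_j)\ge E.$$
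The remaining factors integrate to at most $e^{O(N)}$. Hence
$$\mathcal Z(\mathcal N_a=n_N)\le e^{-\frac\beta2EN^2+o(N^2)}.$$
The same argument bounds the total mass, with $3/4$ in place of $E$. If we also require the empirical measure to lie outside a fixed neighbourhood of $\mu_{a,p}$, uniqueness of the minimiser lets us replace $E$ by a strictly larger constant.

**Lower bound.** By Theorems 1–3, $\mu_{a,p}$ is compactly supported and symmetric under conjugation. It gives no mass to $\mathbb R$, and mass $p$ to $\{x\ge a\}$.

Shift its part in $\{x\ge a\}$ to the right by $\delta$, and the rest to the left by $\delta$. Then move its upper and lower halves away from $\mathbb R$ by $\delta$. No distance decreases, so the logarithmic energy does not increase.

Next convolve with the uniform law on a disc of radius $\delta/2$. By superharmonicity, the logarithmic energy again does not increase.

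We obtain a symmetric measure $\mu'$ with bounded density and compact support disjoint from the wall and from $\mathbb R$. It has mass $p$ to the right of the wall, and $I_{Q_\tau}(\mu')\le E+O(\delta)$. Write
$$\mu'=p\mu_++(1-p)\mu_-,$$
where $\mu_\pm$ are probability measures on the two sides of the wall. If a weight vanishes, choose the corresponding measure to be any probability measure on that side with the same regularity, symmetry and support properties.

For $\beta=2$, sample independently $n_N$ points from $\mu_+$ and $N-n_N$ points from $\mu_-$.

For $\beta=1$, sample $\lfloor n_N/2\rfloor$ and $\lfloor(N-n_N)/2\rfloor$ points from the normalised upper halves of $\mu_+$ and $\mu_-$, and add their conjugates. Correct the parities with at most one real point on each side, sampled uniformly from a fixed interval.

In both cases $\mathcal N_a=n_N$, the sampling density is at most $C^N$, and
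$$\mathbb E\log F=-\tfrac\beta2N^2I_{Q_\tau}(\mu')+o(N^2).$$
The other factors in the eigenvalue density are at least $e^{-O(N\log N)}$. Jensen's inequality, followed by $\delta\to0$, gives the matching lower bound.

Taking $p=p_0$ shows that the total mass is $e^{-3\beta N^2/8+o(N^2)}$. Dividing by it proves both assertions. ∎

## 6. A finite-$N$ counterpart

For complex matrices, Theorem 1 has an exact analogue. It is not used above, and it is elementary enough that it may be known.

**Proposition 7.** Let $\beta=2$. Let $(\xi_j)$ be GUE eigenvalues, with density proportional to $\prod_{i<j}(\xi_i-\xi_j)^2e^{-N\sum\xi_j^2/2}$. Let $(g_j)$ be independent standard Gaussians, independent of $(\xi_j)$. Then, as random multisets,
$$\{\operatorname{Re}z_j\}\ \overset{d}{=}\ \Big\{\tfrac{1+\tau}2\,\xi_j+\sqrt{\tfrac{1-\tau^2}{4N}}\;g_j\Big\}.$$

*Proof.* Let $\mathcal V$ be the Vandermonde polynomial on $\mathbb R^N$, which is harmonic. Let $Y$ have independent centred Gaussian coordinates of variance $v=(1-\tau)/(2N)$.

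The expectations $\mathbb E|\mathcal V(x+iY)|^2$ and $\mathbb E\,\mathcal V(x+Y)^2$ are obtained by applying, respectively,
$$e^{-\frac v2(\nabla_u-\nabla_w)^2}\qquad\text{and}\qquad e^{\frac v2(\nabla_u+\nabla_w)^2}$$
to $\mathcal V(u)\mathcal V(w)$ and setting $u=w=x$. By harmonicity, both operators act as $e^{v\nabla_u\cdot\nabla_w}$, so the two expectations agree.

Hence the density of the real parts is proportional to
$$\int\mathcal V(\xi)^2\exp\Big(-N\sum_j\Big[\frac{x_j^2}{1+\tau}+\frac{(\xi_j-x_j)^2}{1-\tau}\Big]\Big)d\xi .$$
Now apply (12). ∎

## References

- **[ASZ]** S. Armstrong, S. Serfaty, O. Zeitouni, Remarks on a constrained optimization problem for the Ginibre ensemble, *Potential Anal.* 41 (2014), 945–958.
- **[ATW]** R. Allez, J. Touboul, G. Wainrib, Index distribution of the Ginibre ensemble, arXiv:1310.5039.
- **[BF]** S.-S. Byun, P. J. Forrester, *Progress on the Study of the Ginibre Ensembles*, Springer, 2025.
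- **[BFMS]** S.-S. Byun, P. J. Forrester, S. N. Majumdar, G. Schehr, Equilibrium measures for higher dimensional rotationally symmetric Riesz gases, arXiv:2602.03047.
- **[Bi]** P. Biane, On the free convolution with a semi-circular distribution, *Indiana Univ. Math. J.* 46 (1997), 705–718.
- **[BLO]** S.-S. Byun, Y.-W. Lee, S. Oh, Upper tail large deviations for extremal eigenvalues of the real, complex and symplectic elliptic Ginibre matrices, arXiv:2603.16339.
- **[BLY]** S.-S. Byun, Y.-W. Lee, E. Yoo, Confinement transitions in half-space constrained Riesz gases, arXiv:2608.11813.
- **[BZ]** G. Ben Arous, O. Zeitouni, Large deviations from the circular law, *ESAIM Probab. Statist.* 2 (1998), 123–134.
- **[CFLV]** F. D. Cunden, P. Facchi, M. Ligabò, P. Vivo, Universality of the third-order phase transition in the constrained Coulomb gas, arXiv:1702.05071.
- **[DM]** D. S. Dean, S. N. Majumdar, Large deviations of extreme eigenvalues of random matrices, *Phys. Rev. Lett.* 97 (2006), 160201.
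- **[FIT]** R. L. Frank, P. Ivanisvili, C. Torres-Latorre, Minimizers for Coulomb gases constrained to a halfspace, arXiv:2606.20484.
- **[HH]** B. C. Hall, C.-W. Ho, The Brown measure of the sum of a self-adjoint element and an imaginary multiple of a semicircular element, arXiv:2006.07168.
- **[LS]** N. Lehmann, H.-J. Sommers, Eigenvalue statistics of random real matrices, *Phys. Rev. Lett.* 67 (1991), 941.
- **[May]** R. M. May, Will a large complex system be stable?, *Nature* 238 (1972), 413–414.
- **[MNSV]** S. N. Majumdar, C. Nadal, A. Scardicchio, P. Vivo, Index distribution of Gaussian random matrices, *Phys. Rev. Lett.* 103 (2009), 220603.
- **[PH]** D. Petz, F. Hiai, Logarithmic energy as an entropy functional, *Contemp. Math.* 217 (1998), 205–221.
- **[ST]** E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
- **[XZ]** Y. Xu, Q. Zeng, Large deviations for the extremal eigenvalues of Ginibre ensembles, arXiv:2512.12711.
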